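\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\renewcommand{\k}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aaff}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Smoothability of decomposable curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that smoothability does not pass from a decomposable curve singularity to its summands. Every reduced curve singularity becomes smoothable once enough ordinary cusps are attached to it transversally, and no other summand of the same genus does better. We find the exact number of cusps for Pinkham's configurations of general lines, and we construct two non-smoothable singularities whose wedge is smoothable.
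\end{abstract}

\maketitle

\section{Introduction}
We settle the question of whether the summands of a smoothable curve singularity are smoothable. The \emph{wedge} $X\vee Y$ of two reduced curve singularities is their transversal union. It is smoothable if $X$ and $Y$ are, because the two pieces can be slid apart. As far as we know, the converse had not been decided. It turns out to fail, and in fact \emph{every} singularity is a summand of a smoothable one.

We work over an algebraically closed field $\k$ of characteristic zero. Write $NA_2$ for the wedge of $N$ ordinary cusps, and $L^n_r$ for the union of $r$ general lines through the origin of $\Aaff^n$.

\begin{theorem*}\leavevmode
\begin{enumerate}[label=(\Alph*),leftmargin=.9cm]
\item For every reduced curve singularity $X$, the wedge $X\vee NA_2$ is smoothable for all large $N$. Let $\kappa(X)$ be the least such $N$. Then $\kappa(X)$ is the least genus of any $Y$ for which $X\vee Y$ is smoothable, and $g(X)+\kappa(X)$ is the least genus of a smoothable singularity containing $X$ as a union of branches.
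\item If $n+3\leq r\leq\binom{n+1}{2}$, then
\[\kappa(L^n_r)=\max\left\{0,\left\lceil\frac{(n-5)(r-n-2)-6}{4}\right\rceil\right\},\]
except for $L^6_{10}$, $L^7_{11}$, $L^8_{12}$ and $L^6_{12}$, which have $\kappa=1$.
\item There are non-smoothable singularities $X$ and $Y$ such that $X\vee Y$ is smoothable.
\end{enumerate}
\end{theorem*}

The smoothings in (B) and (C) come from contracting a smooth curve in a one-parameter family, after blowing up some of its points with different weights. Points of different weights end up in different summands, and each cusp amounts to projecting the canonical curve from one of its points.

\subsection{From large families to canonical curves}
The first non-smoothable curves were found by D.~Mumford \cite{Mu}, who wrote down families too large to lie in the boundary of the moduli space of smooth curves. H.~Pinkham \cite{Pi} and G.-M.~Greuel \cite{Gr1} obtained examples among the $L^n_r$, and R.-O.~Buchweitz \cite{Bu} among monomial curves. See \cite{Gr2,St4} for accounts of the subject.

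\begin{definition}
The \emph{genus} of a singularity $X$ with $r$ branches and delta invariant $\delta$ is $g(X)=\delta-r+1$.
\end{definition}

The genus is additive under wedges. For $n<r\leq\binom{n+1}{2}$, the genus of $L^n_r$ is $r-n$, and its smoothability is governed by a classical interpolation problem.

\begin{thm}[{\cite{Gr1,St1}}]\label{thm:classical}
In this range, $L^n_r$ is smoothable if and only if a canonical curve of genus $r-n$ passes through $r$ general points of $\PP^{r-n-1}$.
\end{thm}

J.~Stevens solved the interpolation problem for canonical curves \cite{St1,St3}, and thereby determined when $\kappa(L^n_r)=0$. Part (B) computes $\kappa$ in all the remaining cases of this range. It rests on the interpolation theorem of E.~Larson and I.~Vogt \cite{LV}.

\subsection{Ten lines and a cusp}
We illustrate the mechanism on the smallest of these examples.

\begin{fact}
The singularity $L^6_{10}$ is not smoothable.
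\end{fact}

The Gale transform of its ten directions consists of ten general points of $\PP^3$. They lie on no quadric, hence on no canonical curve of genus four. They do lie on a curve $C$ of degree seven and genus five, which is the projection of a canonical curve from a point $q\in C$. Call them $p_1,\ldots,p_{10}$.

Filter the ring of functions on $C\setminus\{q,p_1,\ldots,p_{10}\}$ by giving a simple pole weight $2$ at $q$ and weight $3$ at each $p_i$. No function has a simple pole at $q$ only, so in the associated graded ring $q$ turns into a cusp. The functions of weight three form a six-dimensional space modulo constants, and produce the ten lines.

\begin{fact}
The singularity $L^6_{10}\vee A_2$ is smoothable.
\end{fact}

See Proposition~\ref{prop:criterion}. By contrast, no number of smooth transversal branches makes $L^6_{10}$ smoothable (Lemma~\ref{lem:line}).

\subsection{Relation to earlier work}
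Decomposable singularities appear in Stevens' classification \cite{St2}. The wedge of a plane curve with a line was studied by D.~Mond and D.~van Straten \cite{MvS}. For fat points, P.~Oszer compares the negative deformations of a wedge with those of its summands \cite{Os}.

We use three known degenerations: Pinkham's passage to the graded ring of a pole filtration \cite{Pi}; A.~Polishchuk's degeneration of a curve with a non-special divisor to a wedge of cusps \cite{Po}; and the torus limits of subalgebras studied by S.~Bozlee \cite{Bo}. We prove the versions we need. The criterion in Proposition~\ref{prop:criterion} extends that of Greuel and Stevens, which is the case without cusps.

\subsection{Outline and plan of the paper}
In Section~\ref{sec:degenerations} we set up the degenerations. In Section~\ref{sec:cusps} we show that any branches added to $X$ can be exchanged for cusps without changing the genus, which gives (A). In Section~\ref{sec:gale} we decide the smoothability of $X\vee NA_2$ when the conductor of $X$ has order at most two on each branch. We deduce (B), along with a bound that applies to the examples of Mumford and Buchweitz. In Section~\ref{sec:two} we use three different weights to prove (C).

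\subsection{Further questions}
\begin{enumerate}[leftmargin=.7cm]
\item By (B), $\kappa$ can grow like $\delta^2/32$. We prove a quadratic upper bound only when the square of the maximal ideal lies in the conductor. We do not know whether $\kappa$ is bounded by a polynomial in $\delta$ in general.
\item The two summands in (C) have very different sizes. We do not know whether $X\vee X$ can be smoothable when $X$ is not.
\end{enumerate}

\section{Degenerations to decomposable singularities}\label{sec:degenerations}

\subsection{A recap on smoothability}
By a \emph{singularity} $X$ we mean the formal germ of a reduced curve. The smooth germ is allowed, and is denoted by $L$. Thus $(\OO_X,\m_X)$ is a local subalgebra of finite codimension in $\widetilde\OO_X=\prod_{i=1}^r\k[\![t_i]\!]$, and $g(X)$ is the codimension of $\m_X$ in $\prod t_i\k[\![t_i]\!]$. The wedge is defined by $\OO_{X\vee Y}=\OO_X\times_\k\OO_Y$. A graded algebra will stand for the singularity at its vertex.

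The \emph{affine model} of $X$ is the spectrum of $\OO_X\cap\prod\k[t_i]$. Adding a smooth point at infinity to each branch gives the \emph{projective model}. It is connected, has arithmetic genus $g(X)$, and is smooth away from $X$. A projective curve is \emph{smoothable} if it is the special fibre of a flat projective family over $\k[\![\tau]\!]$ with smooth generic fibre.

We use the following standard facts; see \cite[\S 29]{Ha} and \cite{Gr2}.
\begin{enumerate}[label=(S\arabic*),leftmargin=1.1cm]
\item\label{S1} A reduced projective curve is smoothable if and only if all its singularities are.
\item\label{S2} Consider a flat family of reduced curves, of finite type over an irreducible variety. If the general fibre has only smoothable singularities, then so does every fibre. This follows from the openness of versality.
\item\label{S3} Complete intersection singularities are smoothable.
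\end{enumerate}

\begin{lem}\label{lem:wedge}
If $X$ and $Y$ are smoothable, then so is $X\vee Y$.
\end{lem}
\begin{proof}
Let $X'$ and $Y'$ be the affine models, and parametrise one branch of each by $\Aaff^1$. Glue $X'\times\Aaff^1$ to $Y'\times\Aaff^1$ along the graphs of the two parametrisations. Gluing along sections preserves flatness and commutes with base change. The singularity of the fibre over $0$ is $X\vee Y$, and those of the other fibres are $X$, $Y$ and a node. Apply \ref{S2}.
\end{proof}

The converse holds when one summand is smooth. The proof is the usual contraction of a rational tail; compare \cite{Sm}.

\begin{lem}\label{lem:line}
If $X\vee L$ is smoothable, then so is $X$.
\end{lem}
\begin{proof}
Let $(C,x)$ be the projective model of $X$, and let $C'$ be obtained by attaching $\PP^1$ transversally at $x$. By \ref{S1} there is a smoothing $\mathcal C'$ of $C'$ over $\k[\![\tau]\!]$. Choose an ample effective divisor $D$ on $C$, supported away from $x$, such that $H^1(C,\OO(jD))=0$ for all $j\geq1$. By Hensel's lemma it extends to a relative Cartier divisor $\mathcal D$ on $\mathcal C'$. The sequence
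\[0\to\OO_{\PP^1}(-1)\to\OO_{C'}(jD)\to\OO_C(jD)\to0\]
shows that the last two sheaves have the same cohomology.

By cohomology and base change, $S=\bigoplus_{j\geq0}H^0(\mathcal C',\OO(j\mathcal D))$ is flat over $\k[\![\tau]\!]$, with $S/\tau S=\bigoplus_{j\geq 0} H^0(C,\OO(jD))$. It is finitely generated by Nakayama's lemma, applied in each degree. The special fibre of $\operatorname{Proj}S$ is $C$. Its generic fibre is that of $\mathcal C'$, on which $\mathcal D$ is ample.
\end{proof}

\subsection{Rescaling branches}
The following limit is one of those considered in \cite{Bo}.

\begin{lem}\label{lem:split}
Let $X$ be the union of some, but not all, of the branches of a smoothable singularity $Z$. Then $X\vee Y$ is smoothable for some $Y$ of genus $g(Z)-g(X)$.
\end{lem}
\begin{proof}
Let $t_i$ be parameters on the branches of $X$, and $s_j$ on the other branches. Choose $c$ so that $\m_Z$ contains all functions vanishing to order $c$ on every branch. Then $\m_Z$ corresponds to a multiplicatively closed subspace $M$, of codimension $g(Z)$, in
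\[E=E_0\oplus E_+,\qquad E_0=\prod_i (t_i)/(t_i^c),\qquad E_+=\prod_j(s_j)/(s_j^c).\]
Grade $E$ by $\deg t_i=0$ and $\deg s_j=1$, and let $\lambda\in\k^\times$ act accordingly. Since the Grassmannian is proper, the subspaces $M_\lambda=\lambda\cdot M$ extend to a family of multiplicatively closed subspaces over $\Aaff^1$. Taking preimages in $\prod\k[t_i]\times\prod\k[s_j]$ and adding the constants, we obtain a flat family of reduced affine curves. For $\lambda\neq0$ the only singularity is $Z$.

The limit $M_0$ is spanned by the lowest degree parts of the elements of $M$. Its part of degree zero is the projection of $M$ to $E_0$, which corresponds to $\m_X$. Its part of positive degree lies in $E_+$ and defines a singularity $Y$. So $M_0$ defines $X\vee Y$, and $g(X)+g(Y)=g(Z)$. Apply \ref{S2}.
\end{proof}

\subsection{Weighted pole filtrations}\label{sec:poles}
Let $C$ be a connected reduced projective curve. Let $p_1,\ldots,p_m$ be distinct smooth points, at least one on each component, with local parameters $z_i$ and positive integer \emph{weights} $w_i$. Set
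\[D_d=\sum_i\lfloor d/w_i\rfloor\,p_i,\qquad F_d=H^0(C,\OO(D_d)).\]
The $F_d$ form a multiplicative filtration of the coordinate ring of $C\setminus\{p_1,\ldots,p_m\}$, with $F_{-1}=0$ and $F_0=\k$. Write $\gr_d=F_d/F_{d-1}$. Taking leading terms,
\[f\in F_d\ \longmapsto\ \sum_{i\,:\,w_i\mid d}\bigl(z_i^{d/w_i}f\bigr)(p_i)\,t_i^{d/w_i},\]
identifies $\gr=\bigoplus\gr_d$ with a graded subalgebra of $\prod\k[t_i]$, where $\deg t_i=w_i$.

We say that $\gr_d$ is \emph{full} if it is the whole degree $d$ part of $\prod\k[t_i]$. The cohomology sequence of $\OO(D_{d-1})\subseteq\OO(D_d)$ shows that
\begin{equation}\label{eq:full}
H^1(C,\OO(D_{d-1}))=0\quad\Longrightarrow\quad\gr_d\text{ is full}.
\end{equation}
Hence $\gr$ has finite codimension in $\prod\k[t_i]$, and defines a singularity $G$. Geometrically, $G$ is obtained from $C\times\Aaff^1$ by a weighted blow-up at the points $(p_i,0)$, followed by the contraction of the strict transform of $C\times\{0\}$.

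\begin{lem}\label{lem:rees}\leavevmode
\begin{enumerate}[leftmargin=.7cm]
\item If $C$ is smooth, then $G$ is smoothable.
\item Suppose that $C$ is smooth away from a point $y\notin\{p_1,\ldots,p_m\}$, with germ $Y$. If $X\vee Y$ is smoothable, then so is $X\vee G$.
\end{enumerate}
\end{lem}
\begin{proof}
The Rees algebra $\bigoplus F_d\tau^d$ is flat over $\k[\tau]$, and it is finitely generated because $\gr$ is. Its spectrum has fibre $\Spec\gr$ over $0$, and $C\setminus\{p_1,\ldots,p_m\}$ over every other point. This proves (1).

Evaluation at $y$ defines a section of this family. It passes through the vertex of $\Spec\gr$, since $f\tau^d\mapsto f(y)\tau^d$ vanishes at $\tau=0$ for $d>0$. Glue the constant family with fibre the affine model of $X$ along this section. The special fibre has the singularity $X\vee G$, and the other fibres have only $X\vee Y$. Now (2) follows from \ref{S2}.
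\end{proof}

\section{Exchanging branches for cusps}\label{sec:cusps}
In this section we prove part (A) of the theorem.

\begin{prop}\label{prop:equivalence}
For a singularity $X$ and an integer $N\geq0$, the following are equivalent:
\begin{enumerate}[label=(\roman*),leftmargin=.9cm]
\item $X\vee NA_2$ is smoothable;
\item $X\vee Y$ is smoothable for some $Y$ of genus at most $N$;
\item $X$ is a union of branches of a smoothable singularity of genus at most $g(X)+N$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (i) implies (iii). Lemma~\ref{lem:split} shows that (iii) implies (ii), unless the singularity in (iii) is $X$ itself. In that case take $Y=L$ and use Lemma~\ref{lem:wedge}.

Assume (ii), and let $(C,y)$ be the projective model of $Y$, of arithmetic genus $h\leq N$. The dualising sheaf $\omega_C$ is torsion-free, so a non-zero section does not vanish at all smooth points. Choosing points one at a time, we find a reduced divisor $Q$ of degree $h$ on $C\setminus\{y\}$ with $H^0(\omega_C(-Q))=0$. Then $h^1(\OO(Q))=0$ and $h^0(\OO(Q))=1$.

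Choose one further point, different from $y$, on each of the $l$ components of $C$. Give weight $1$ to the points of $Q$, and weight $2$ to the further points. Then $D_1=Q$, so $\gr_1=0$, and $\gr_d$ is full for $d\geq2$ by \eqref{eq:full}. Thus $G$ is the wedge of $h$ cusps and $l$ copies of $L$.

By Lemma~\ref{lem:rees}, $X\vee G$ is smoothable. Remove the $l$ copies of $L$ by Lemma~\ref{lem:line}, and add $N-h$ cusps by Lemma~\ref{lem:wedge}. This gives (i).
\end{proof}

It remains to see that (iii) holds for some $N$. This is a familiar construction from linkage.

\begin{lem}\label{lem:link}
Every singularity is a union of branches of a reduced complete intersection curve singularity.
\end{lem}
\begin{proof}
Embed the affine model $X'$ in $\Aaff^n$, with $n\geq2$. Let $Z$ be cut out by $n-1$ general linear combinations of a set of generators of its ideal. By Bertini's theorem, $Z\setminus X'$ is empty or smooth of dimension one. At a chosen smooth point of each component of $X'$, the differentials of the equations span the conormal space of $X'$. Hence $Z$ is a generically reduced complete intersection curve containing $X'$. Being Cohen--Macaulay, it is reduced.
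\end{proof}

\begin{definition}
We let $\kappa(X)$ be the least $N$ for which the conditions of Proposition~\ref{prop:equivalence} hold.
\end{definition}

This number is finite by Lemma~\ref{lem:link} and \ref{S3}, and condition (ii) persists when $N$ increases. This proves (A).

\section{Gale duality and projections of canonical curves}\label{sec:gale}

\subsection{A criterion for smoothability}
Fix $r=n+a$, with $n\geq 0$ and $a\geq1$. For a subspace $U\in\Gr(n,\k^r)$, let $X_U$ be the singularity defined by
\[\k\ \oplus\ \Bigl\{\sum_i u_it_i : u\in U\Bigr\}\ \oplus\ \prod_{i=1}^rt_i^2\k[t_i].\]
It has genus $a$, and it varies in a flat family over the Grassmannian. General points impose independent conditions on quadrics, so $X_U=L^n_r$ when $U$ is general and $r\leq\binom{n+1}{2}$.

On a smooth curve $C$, let $P=p_1+\ldots+p_r$ be a reduced divisor, with local parameters $z_i$. For a function $f$ with at most simple poles along $P$, and a differential $\eta$ regular along $P$, write
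\[f|_P=\bigl((z_if)(p_i)\bigr)_i\in\k^r,\qquad\eta|_P=\bigl((\eta/dz_i)(p_i)\bigr)_i\in\k^r.\]
The next lemma is a standard form of Gale duality; see \cite{EP}.

\begin{lem}\label{lem:gale}
Let $C$ be smooth and projective, and let $D$ be a divisor disjoint from $P$ with $h^1(D+P)=0$. Then $H^0(K-D)|_P$ has dimension $h^1(D)$, and its orthogonal in $\k^r$ is $H^0(D+P)|_P$.
\end{lem}
\begin{proof}
Evaluation on $H^0(K-D)$ is injective, because $H^0(K-D-P)=0$. The two spaces are orthogonal by the residue theorem. By Riemann--Roch, the second one has dimension $h^0(D+P)-h^0(D)=r-h^1(D)$.
\end{proof}

\begin{definition}
An \emph{$N$-datum} consists of a smooth connected projective curve $C$ of genus $a+N$, disjoint reduced divisors $P=\sum p_i$ of degree $r$ and $Q$ of degree $N$, and local parameters at the $p_i$, such that
\[h^0(Q)=1,\qquad h^1(P+Q)=0.\]
Its \emph{subspace} is $U=H^0(P+Q)|_P$. We let $\Sigma_N\subseteq\Gr(n,\k^r)$ be the closure of the set of subspaces of $N$-data.
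\end{definition}

Here $h^1(Q)=a$, so Lemma~\ref{lem:gale} shows that $U$ has dimension $n$, and that
\begin{equation}\label{eq:perp}
U^\perp=H^0(K-Q)|_P.
\end{equation}
The two conditions in the definition are open, and hold for general points of any curve. Only the differentials $dz_i(p_i)$ of the parameters matter. Since the moduli space of smooth pointed curves is irreducible, $\Sigma_N$ is irreducible, and its general point is the subspace of an $N$-datum.

\begin{prop}\label{prop:criterion}
The singularity $X_U\vee NA_2$ is smoothable if and only if $U\in\Sigma_N$.
\end{prop}
\begin{proof}
Suppose first that $U$ is the subspace of an $N$-datum. Give weight $2$ to the points of $Q$ and weight $3$ to those of $P$. In the notation of \S\ref{sec:poles},
\[D_1=0,\qquad D_2=Q,\qquad D_3=P+Q.\]
So $\gr_1=\gr_2=0$ and $\gr_3=U$, while $\gr_d$ is full for $d\geq4$ by \eqref{eq:full}. Thus $G=X_U\vee NA_2$, which is smoothable by Lemma~\ref{lem:rees}. By \ref{S2}, the same holds for every $U\in\Sigma_N$.

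Conversely, let $C_0$ be the projective model of $X_U\vee NA_2$, and let $\mathcal C$ be a smoothing of it over $\k[\![\tau]\!]$. Denote by $P_0$ the points at infinity of $X_U$, and by $Q_0$ those of the cusps. Extend them to sections of $\mathcal C$, forming divisors $\mathcal P$ and $\mathcal Q$, and extend the parameters $t_i^{-1}$ along $\mathcal P$.

The ring of a cusp contains no polynomial of degree one, so $H^0(C_0,\OO(P_0+Q_0))=\k\oplus U$. Since
\[\chi(\OO(P_0+Q_0))=(r+N)+1-(a+N)=n+1,\]
the first cohomology group vanishes. Therefore $H^0(\mathcal C,\OO(\mathcal P+\mathcal Q))$ is free of rank $n+1$, and its formation commutes with base change. Its quotient by the constants is free of rank $n$.

The map $f\mapsto f|_{\mathcal P}$ from this quotient to $\k[\![\tau]\!]^r$ reduces modulo $\tau$ to the inclusion of $U$. So it is a split injection, and defines a $\k[\![\tau]\!]$-point of the Grassmannian with closed point $U$. On the geometric generic fibre, injectivity gives $h^0(Q)=1$, and semicontinuity gives $h^1(P+Q)=0$. Thus the generic point is the subspace of an $N$-datum over an extension of $\k$, and $U\in\Sigma_N$.
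\end{proof}

\subsection{A recap on interpolation}
Suppose that $\rho=g-(s+1)(g-d+s)\geq0$. The space of non-degenerate maps of degree $d$ from smooth curves of genus $g$ to $\PP^s$ has a unique component dominating the moduli space of curves. Its members are called \emph{Brill--Noether curves}.

\begin{thm}[{\cite[Theorem 1.2]{LV}}]\label{thm:LV}
Let $\rho\geq0$, and suppose that $(d,g,s)$ is none of $(5,2,3)$, $(6,4,3)$, $(7,2,5)$, $(10,6,5)$. There is a Brill--Noether curve of degree $d$ and genus $g$ through $r$ general points of $\PP^s$ if and only if
\[(s-1)r\leq(s+1)d-(s-3)(g-1).\]
\end{thm}

Two of the exceptions are the canonical curves of genus four and six. The largest number of general points through which they pass is $9$ and $11$ respectively \cite{St1}.

\subsection{The number of cusps}
Let $\kappa(n,a)$ be the least $N$ with $\Sigma_N=\Gr(n,\k^{n+a})$. By Proposition~\ref{prop:criterion}, $\kappa(X_U)\leq\kappa(n,a)$ for every $U$, with equality for general $U$. Part (B) is therefore a special case of the following.

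\begin{thm}\label{thm:formula}
For $a\geq3$,
\[\kappa(n,a)=\max\left\{0,\left\lceil\frac{(n-5)(a-2)-6}{4}\right\rceil\right\},\]
except for $(n,a)\in\{(6,4),(7,4),(8,4),(6,6)\}$, where $\kappa(n,a)=1$.
\end{thm}
\begin{proof}
Given an $N$-datum, choose a basis of $H^0(K-Q)$ and evaluate it along $P$. By \eqref{eq:perp}, the result is an $a\times r$ matrix with row space $U^\perp$. Changing the parameters rescales the columns arbitrarily. For a general datum, the columns represent the images of the $p_i$ under $|K-Q|$. Hence $\Sigma_N$ is the whole Grassmannian if and only if the configurations so obtained are dense in $(\PP^{a-1})^r$. By irreducibility, it is enough to test this on general data.

The series $|K-Q|$ has invariants
\[(d,g,s)=(2a+N-2,\ a+N,\ a-1),\]
so $g-d+s=1$ and $\rho=N$. On a general curve, the variety $G^s_d$ of linear series is irreducible: for $N>0$ by the theorems of Gieseker and Fulton--Lazarsfeld, and for $N=0$ because it consists of the canonical series. The series $|K-Q|$, with $Q$ reduced and $h^0(Q)=1$, form a non-empty open subset of it. So the general Brill--Noether curve with these invariants is given by $|K-Q|$, for a general pair $(C,Q)$.

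It follows that $\Sigma_N$ is the whole Grassmannian if and only if such a Brill--Noether curve passes through $r$ general points. The inequality of Theorem~\ref{thm:LV} reads
\[(a-2)(n+a)\leq a(2a+N-2)-(a-4)(a+N-1)=a^2+3a-4+4N,\]
that is,
\begin{equation}\label{eq:count}
(n-5)(a-2)\leq4N+6.
\end{equation}

The only exceptional triples with $g-d+s=1$ are $(6,4,3)$ and $(10,6,5)$. They correspond to $N=0$, with $a=4$ and $a=6$. In both cases interpolation holds exactly when $n\leq5$, whereas \eqref{eq:count} allows $n\leq8$ and $n\leq6$ respectively. For the four pairs in between, $N=0$ fails and $N=1$ succeeds.
\end{proof}

\begin{rem}
The invariant $\kappa$ is unbounded already in genus three. Also, for $n=2a+1$ we have $\delta(L^n_{n+a})=4a$, so $\kappa$ is asymptotic to $\delta^2/32$. By (A), every smoothable singularity containing these lines has genus at least quadratic in $\delta$.
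\end{rem}

The upper bound extends to many singularities with singular branches. We separate the multiplicity into distinct points, as is done for Mumford's and Buchweitz's curves in \cite{St4}.

\begin{cor}\label{cor:square}
Let $I=\m_X\widetilde\OO_X$, and suppose that $I^2\subseteq\OO_X$. Put $n=\dim\m_X/I^2$ and $a=\dim I/\m_X$, and assume $a\geq1$. Then $\kappa(X)\leq\kappa(n,a)$.
\end{cor}
\begin{proof}
The ideal $I$ is generated by an element $h_0=(t_i^{m_i})_i$, with $\sum m_i=\dim I/I^2=n+a$. Write $\m_X=h_0V\oplus I^2$, where $V$ is an $n$-dimensional subspace of the span of the monomials $t_i^j$, $0\leq j<m_i$. Let $B=\prod\k[t_i]$ and $h=(t_i^{m_i}-\tau)_i\in B[\tau]$. Then
\[\k[\tau]\oplus hV[\tau]\oplus h^2B[\tau]\]
is a subalgebra of $B[\tau]$, and the quotient is a finite free $\k[\tau]$-module. So it defines a flat family of reduced curves, and the last two summands form the ideal of a section.

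The fibre over $0$ is the affine model of $X$. For $\tau\neq0$, the element $h$ has $n+a$ simple zeros. The fibre is then smooth away from the section, where it has a singularity $X_U$ with $\dim U=n$. Attach $\kappa(n,a)$ cusps along the section, and apply \ref{S2}.
\end{proof}

\begin{exa}
Buchweitz's non-smoothable monomial curve has semigroup
\[\langle13,14,15,16,17,18,20,22,23\rangle.\]
Its conductor is $26$, so Corollary~\ref{cor:square} applies with $(n,a)=(9,4)$. Since $\kappa(9,4)=1$, a single cusp makes it smoothable.
\end{exa}

\section{Two non-smoothable summands}\label{sec:two}
The idea is to add a third group of points to the construction of Proposition~\ref{prop:criterion}. If there are enough of them, the summand they produce determines the whole contracted curve, whose genus is too large for that summand to be smoothed, even together with the cusps. We start with this obstruction.

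\begin{lem}\label{lem:genus}
Let $C\subseteq\PP^{b-1}$ be a smooth connected non-degenerate projective curve, with $b\geq3$, and let $N\geq0$ satisfy $b+N<g(C)$. Choose
\[r'>(2b+N-2)\deg C\]
distinct points of $C$. Let $U'\subseteq\k^{r'}$ be the orthogonal of the row space of a $b\times r'$ matrix of their homogeneous coordinates. Then $X_{U'}\vee NA_2$ is not smoothable.
\end{lem}
\begin{proof}
The points span $\PP^{b-1}$, so $X_{U'}$ has genus $b$. Let $\Gamma\subseteq(\PP^{b-1})^{r'}$ be the set of images of the markings of $r'$-pointed stable maps of genus $b+N$ and degree at most $2b+N-2$. It is closed, because spaces of stable maps are proper \cite{FP}.

Consider a $b\times r'$ matrix without zero columns whose row space is the orthogonal of the subspace of an $N$-datum. By \eqref{eq:perp}, its columns represent the images of the marked points under the moving part of $|K-Q|$. They therefore define a point of $\Gamma$.

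Suppose that $X_{U'}\vee NA_2$ is smoothable. By Proposition~\ref{prop:criterion}, our matrix is a limit of such matrices, so the chosen points define a point of $\Gamma$ as well. Thus they lie on the image of a stable map of genus $b+N$ and degree at most $2b+N-2$. By B\'ezout's inequality, this image contains $C$. Some component of the source then dominates $C$, and has geometric genus at least $g(C)>b+N$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:two}
Let $U\in\Gr(n,\k^{r})$, with $n\geq2$ and $a=r-n\geq1$. Assume that the coordinate functions of $\k^r$ restrict to non-zero, pairwise non-proportional linear forms on $U$. Then there is a non-smoothable singularity $Y$ such that $X_U\vee Y$ is smoothable.
\end{thm}
\begin{proof}
\emph{The curve.} A basis of $U$ gives an $n\times r$ matrix, whose columns define distinct points $p_1,\ldots,p_r$ spanning the hyperplane $H=\{x_0=0\}\subseteq\PP^n$. Let $C$ be the intersection of $n-1$ general hypersurfaces of degree $e\gg0$ through these points. The forms of degree $e$ vanishing at the $p_i$ generate their ideal sheaf, both on $\PP^n$ and on $H$. By Bertini's theorem, $C$ is smooth and transversal to $H$.

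As a complete intersection, $C$ is connected and linearly normal, and $K-H=((n-1)e-n-2)H$ is very ample. Write
\[C\cap H=P+Q,\qquad P=\sum p_i,\qquad N=\deg Q,\qquad b=h^0(K-H).\]
The space $H^0(P+Q)$ has basis $1,x_1/x_0,\ldots,x_n/x_0$. For suitable local parameters, $H^0(P+Q)|_P=U$. The kernel of this evaluation consists of the constants, so $h^0(Q)=1$. Riemann--Roch for $P+Q$ gives $n+1-b=r+N+1-g(C)$, that is,
\begin{equation}\label{eq:genus}
g(C)=a+b+N.
\end{equation}

\emph{The smoothing.} Choose a reduced divisor $P'$, disjoint from $P+Q$, of degree
\[r'>\max\{2g(C)-2,\ (2b+N-2)\deg(K-H)\}.\]
Put $U'=H^0(Q+P+P')|_{P'}$. Give weights $4$, $5$ and $6$ to the points of $Q$, $P$ and $P'$ respectively. Then
\[D_3=0,\qquad D_4=Q,\qquad D_5=Q+P,\qquad D_6=Q+P+P'.\]
So $\gr_d=0$ for $1\leq d\leq4$, while $\gr_5=U$ and $\gr_6=U'$. Since $h^1(D_6)=0$, the piece $\gr_d$ is full for $d\geq7$. Therefore
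\[G=X_U\vee Y,\qquad\text{where } Y=X_{U'}\vee NA_2,\]
and this is smoothable by Lemma~\ref{lem:rees}.

\emph{The obstruction.} By Lemma~\ref{lem:gale}, the orthogonal of $U'$ is $H^0(K-H)|_{P'}$. This is the row space of a coordinate matrix of the points of $P'$ in the embedding $C\subseteq\PP^{b-1}$ given by $|K-H|$. We have $b\geq3$ because $C$ is not rational, and $g(C)>b+N$ by \eqref{eq:genus}. By Lemma~\ref{lem:genus}, $Y$ is not smoothable.
\end{proof}

Taking $X_U=L^6_{10}$, which is not smoothable by Theorem~\ref{thm:formula}, proves (C).

\end{document}
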